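# Existence and stability of the recurring hump state of traffic flow near an on-ramp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kerner-Konhäuser traffic equations with a constant on-ramp flux have a linearly stable, spatially localized limit cycle. This recurring hump (RH) state has so far been known from simulations. The proof covers an open set of parameters near the road capacity, where the RH state coexists with linearly stable free flow. The threshold flux, amplitude and period are given by explicit formulas, which become exact as the capacity is approached. In this limit the oscillation grows supercritically out of a standing cluster.

---

Highway traffic is a driven many-body system, and one inflow can sustain several different states. Measurements distinguish free flow, jams and synchronized flow. The last of these is found mostly near ramps, and it appears and disappears with hysteresis [1].

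Hydrodynamic models [2] reproduce much of this behavior. In simulations with a ramp, Lee, Lee and Kim [3] discovered a localized periodic oscillation, the recurring hump (RH) state. They proposed it as the origin of synchronized flow, and suggested that an unstable cycle connects it to a subcritical Hopf bifurcation of the free flow. Phase diagrams for open roads followed [4,5]. Reference [5] constructed a standing localized cluster (SLC) by a phase-plane analysis. It also found numerically that the SLC turns into the RH state through a Hopf bifurcation that is either supercritical or very weakly subcritical.

The analytic theory is much better developed for roads without ramps. There weak jams obey a perturbed Korteweg-de Vries (KdV) equation [6], and traveling waves of related models have been studied rigorously [7]. For the RH state we know of no existence proof, stability proof, or formula for the threshold or period. This paper supplies them for upstream densities close to the capacity density. The results concern the full traffic equations, and every approximation is accompanied by an error bound.

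We consider the model of Refs. [2,3,5] on the whole line,

$$
\rho_t+(\rho v)_x=f\varphi(x),\qquad
\rho(v_t+vv_x)=\frac{\rho}{\tau}\,[V(\rho)-v]-c_0^2\rho_x+\mu v_{xx}. \tag{1}
$$

The constants $\tau,\mu>0$ are arbitrary. The ramp profile $\varphi$ has unit integral and decays exponentially with all its derivatives. The function $V$ is smooth, and $Q=\rho V$ has a positive maximum at $\rho_*$ with

$$
\beta\equiv-\frac{\rho_*^2Q''(\rho_*)}{2Q(\rho_*)}>\frac67 .
$$

The function $V$ of Ref. [3] has $\beta\approx1.36$.

Let $\rho_u<\rho_*$ be the upstream density, and choose units in which $\tau=\rho_u=V(\rho_u)=1$. In these units we write $m$ for $\mu$ and $c$ for $c_0$. We trade $(\rho_u,c_0,f)$ for $(\epsilon,d,F)$ through

$$
Q'(1)=4m\epsilon^2,\qquad c^2=1+m\epsilon^2(d-8),\qquad f=\frac{3m^2}{\beta}\epsilon^5F , \tag{2}
$$

so that $\epsilon^2$ is asymptotically proportional to $\rho_*-\rho_u$. Define

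$$
B=8-\frac{48}{7\beta},\quad \Lambda=\frac{5d-7B}{2(d-B)},\quad
F_0=\frac{32}{15}(d-B),\quad F_H=\frac{F_0}{1-\Lambda^2}. \tag{3}
$$

We assume $7B/5<d<5B/3$, so that $0<\Lambda<1$.

For $F>F_0$ put $g=F_0/F$ and consider the oscillator

$$
\frac{dY}{ds}=P,\qquad \frac{dP}{ds}=\operatorname{sech}^2Y-g,\qquad E=\tfrac12P^2+gY-\tanh Y. \tag{4}
$$

It has a center at $Y_0$ and a saddle at $-Y_0$, where $\tanh Y_0=\sqrt{1-g}$. On its closed orbits let

$$
\mathcal C(E)=\frac{\oint \operatorname{sech}^2Y\,\tanh Y\;P\,dY}{g\oint P\,dY}. \tag{5}
$$

We shall see that $\mathcal C$ decreases strictly from $\sqrt{1-g}$ at the center to a value $\Lambda_s(g)<1/2$ at the separatrix.

Our result is that the following statements hold for fixed $d$ and $F>0$ and all sufficiently small $\epsilon$.

**(I)** *Equations (1) have a linearly stable steady free flow, with $\rho=1+O(\epsilon^{11/5})$.*

**(II)** *For $F>F_0$ they also have a steady SLC,*

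$$
\rho=1+\frac{6m}{\beta}\epsilon^2\operatorname{sech}^2(\epsilon x+Y)+O(\epsilon^{11/5}),\qquad v=2-\rho+O(\epsilon^{11/5}), \tag{6}
$$

*with $Y=Y_0+o(1)$. It is linearly stable for $F<F_H$ and unstable for $F>F_H$.*

**(III)** *If $F>F_H$ and $\Lambda>\Lambda_s(g)$, they have a linearly stable time-periodic solution of the form (6). Up to $o(1)$, $Y(t)$ follows the unique orbit of Eqs. (4) with $\mathcal C(E)=\Lambda$. The period is*

$$
t_{\rm RH}=\frac{1+o(1)}{m\sqrt{2F}\,\epsilon^{7/2}}\oint\frac{dY}{P}. \tag{7}
$$

*The oscillation is localized: as $x\to\pm\infty$ the solution tends, uniformly in time, to homogeneous steady flows.*

The condition $\Lambda>\Lambda_s$ always holds just above $F_H$, and it holds for every $F$ if $d\ge3B/2$. The errors in (6) are uniform in $x$ and $t$. The required smallness of $\epsilon$ is locally uniform in $(d,F)$, so an open set of $(\rho_u,c_0,f)$ is covered.

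Linear stability refers to the Sobolev norm $H^3$ of $e^{-\epsilon x/2}$ times the perturbation. It means that every solution of the linearized equations converges exponentially to zero or, in (III), to an infinitesimal time shift. The weight discounts disturbances that have been carried far downstream.

We first derive equations for the position and height of the hump and find their limit cycle. We then bound the remainder, near the ramp and far downstream. These bounds give an exact periodic solution and its stability. The first step adapts soliton perturbation theory [8], in which trapping by a localized force is well known [9]. The weighted norms are those of Pego and Weinstein [10].

Set $y=\epsilon x$, $T=m\epsilon^3t$, $\gamma=3m/\beta$, and $(\rho,v)=(1,1)+\gamma\epsilon^2U$ with $U=(u,w)$. Throughout, $\partial=\partial_x=\epsilon\partial_y$. Equations (1) become exactly

$$
U_T=\mathcal LU+\mathcal DN(U)+\epsilon F(\psi,0), \tag{8}
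$$

where $\psi(y)=\varphi(y/\epsilon)/\epsilon$, $\mathcal DG=(\partial_yG_1,\,G_2/\epsilon)$, and

$$
\begin{aligned}
m\epsilon^3\mathcal LU&=\big(-\partial(u+w),\;V'(1)u-w-c^2\partial u-\partial w+m\partial^2w\big),\\
N(U)&=\frac3\beta\Big(-uw,\;V_2(u)-w\,\partial w+\frac u\rho\,(c^2\partial u-m\partial^2w)\Big).
\end{aligned}
$$

Here $V_2(u)=[V(\rho)-1-V'(1)(\rho-1)]/(\gamma\epsilon^2)^2=[1-\beta+O(\epsilon^2)]u^2$. We use the norms

$$
\|z\|_n^2=\sum_{j\le n}\int|\partial^jz|^2e^{-2\alpha y}dy ,
$$

with $\alpha=1/2$ unless stated otherwise, and write $\langle z,\eta\rangle=\int z\eta\,dy$. The letter $b$ denotes small positive constants. These, and the constants implied by $\lesssim$ and $O(\cdot)$, do not depend on $\epsilon$.

The KdV structure follows from an exact identity. Put $r=\rho-1$ and $j=\rho v-1$. For $f=0$, Eqs. (1) give $r_t=-j_x$ and

$$
j_t+j+2j_x-mj_{xx}=Q-1-m(rv)_{xx}-[(c^2-1)r+\rho(v-1)^2]_x .
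$$

Differentiate in $x$ and rescale. With $\Omega(U)=u+\partial(u-w-\gamma\epsilon^2uw)-m\partial^2u$, the result is

$$
\Omega'(U)[\mathcal LU+\mathcal DN(U)]
=\partial_y\Big[(uv)_{yy}-4u+3u^2+O(\epsilon^2u^2)+\epsilon\Big((d-8)u+\frac3\beta\rho w^2\Big)_y\Big]. \tag{9}
$$

We describe the hump by $a=(Y,k)$, with $Y$ bounded and $k$ near 1. Let $\theta=k(y+Y)$ and $u_a=2k^2\operatorname{sech}^2\theta$. Define $w_a=-u_a+O(\epsilon^2)$ by $\rho v=1+\gamma m\epsilon^4(4-4k^2)u_a$, and put $U_a=(u_a,w_a)$ and $\omega=(4k^2-4,0)$. Since $\partial_y^2u_a+3u_a^2=4k^2u_a$,

$$
\mathcal LU_a+\mathcal DN(U_a)=\omega\cdot\partial_aU_a+\mathcal D(0,R),
$$

where $R$ and its derivatives in $y$ and $a$ are $O(\epsilon e^{-3|y|/2})$. Writing $U=U_a+z$ and $a_T=\omega+p$, we obtain

$$
z_T=\mathcal Lz+\mathcal D\big[N'(U_a)z+M(a,z)+(0,R)\big]+\epsilon F(\psi,0)-p\cdot\partial_aU_a , \tag{10}
$$

with $M=N(U_a+z)-N(U_a)-N'(U_a)z$. The splitting is fixed by

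$$
\langle\Omega'(U_a)z,\eta_i\rangle=0,\qquad
\eta_k=\frac{\operatorname{sech}^2\theta}{4},\qquad
\eta_Y=\frac{\tanh^2\theta-\tanh\theta-\theta\operatorname{sech}^2\theta}{4k^2}. \tag{11}
$$

These functions vanish downstream and satisfy $\langle\partial_{a_j}u_a,\eta_i\rangle=\delta_{ij}$. The adjoint of $\mathcal A_k=\partial_y(\partial_y^2-4k^2+6u_a)$ annihilates $\eta_k$ and maps $\eta_Y$ to a multiple of $\eta_k$.

To find $p$, differentiate (11) in time and move all $y$ derivatives onto $\eta_i$. By (9), and because $\Omega(U_a)=u_a+2\epsilon\partial_yu_a+O(\epsilon^2)$, the terms without $z$ are

$$
-p_i+\epsilon F\eta_i|_{y=0}+\epsilon\big\langle\partial_y^2[(d-8k^2)u_a+3u_a^2/\beta],\eta_i\big\rangle+O(\epsilon^2+\epsilon|p|).
$$

By the linearization of (9), the terms linear in $z$ are $\langle\mathcal A_kz_1,\eta_i\rangle+O((\epsilon+|p|)\|z\|_0)$. The first of these is $O(\epsilon\|z\|_0)$ by (11). The term $M$ meets only derivatives of $\eta_i$, which are localized, and the factor $1/\epsilon$ in $\mathcal D$ is canceled by $\partial$ in $\Omega'$. For bounded $z$ it therefore contributes $O(\|z\|_2^2)$.

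Using $\int(\partial_yu_a)^2=64k^5/15$ and $\int u_a(\partial_yu_a)^2=512k^7/105$, we get

$$
\begin{aligned}
a_T&=\omega(a)+\epsilon h(a)+\mathcal R(a,z),\\
h_k&=\frac F4\operatorname{sech}^2kY-\frac8{15}k^3(d-Bk^2),\qquad h_Y=F\eta_Y|_{y=0}+h_0(k).
\end{aligned}\tag{12}
$$

The smooth function $h_0$ will not be needed. The remainder is built from the integrals just listed, which depend smoothly on $a$, so

$$
|\mathcal R|+|\partial_a\mathcal R|\lesssim\epsilon^2+\|z\|_2^2,\qquad
|\partial_z\mathcal R\,\tilde z|\lesssim(\epsilon+\|z\|_2)\|\tilde z\|_2 . \tag{13}
$$

We now examine Eqs. (12) when $\mathcal R=O(\epsilon^2)$, a bound that is established below. In the variables $s=\sqrt{2\epsilon F}\,T$ and $P=8(k-1)/\sqrt{2\epsilon F}$, they are an $O(\sqrt\epsilon)$ perturbation of the oscillator (4), and $\mathcal R$ enters at order $\epsilon$. At $k=1$,

$$
\operatorname{div}h=\frac F2\big[\operatorname{sech}^2Y(\tanh Y-1)-g(\Lambda-1)\big]. \tag{14}
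$$

Since $\oint(\operatorname{sech}^2Y-g)P\,dY=\oint P^2dP=0$, Green's theorem gives the gain of $E$ in one turn as

$$
g\sqrt{\epsilon F/8}\;[\mathcal C(E)-\Lambda]\oint P\,dY+O(\epsilon). \tag{15}
$$

To see that $\mathcal C'<0$, let a bar denote the time average and put $\xi=\tanh Y$. Differentiating (5) shows that $\mathcal C'$ is a positive multiple of

$$
\overline{\xi(1-\xi^2)}-g\,\mathcal C=-\,\overline{(P^2-\overline{P^2})\,\xi(1-\xi^2)}\Big/\overline{P^2}. \tag{16}
$$

The factor $P^2-\overline{P^2}$ is positive between two points $Y_1,Y_2$, with $-Y_0<Y_1<Y_0<Y_2$, and negative on the rest of the orbit. It is orthogonal to $1$ and to $1-\xi^2=g+dP/ds$. We may therefore replace $\xi(1-\xi^2)$ on the right of (16) by

$$
(\xi-\tanh Y_1)(\tanh Y_2-\xi)\,[\xi+\coth(Y_1+Y_2)],
$$

which has the same cubic and linear terms. The last factor is positive because $Y_1+Y_2>0$. The cubic thus has the sign of $P^2-\overline{P^2}$ everywhere, and (16) is negative.

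At the center $\mathcal C$ tends to $\xi_0=\tanh Y_0$. To bound the other limit, note that $\mathcal C=\int\xi|P|\,d\xi/\int|P|\,d\xi$. On the separatrix, $P^2/2=E+\xi-g\operatorname{artanh}\xi$ has a double zero at $-\xi_0$ and a negative third derivative, so $|P|/(\xi+\xi_0)$ decreases. Hence $\Lambda_s$ is less than $(2-\xi_0)/3$, the centroid of the weight $\xi+\xi_0$ on $(-\xi_0,1)$. Together with $\Lambda_s<\xi_0$, this gives $\Lambda_s<1/2$.

The inequality $\Lambda<\xi_0$ is equivalent to $F>F_H$. Under the conditions of (III), $\mathcal C(E)=\Lambda$ therefore has exactly one root $E_*$, and it is simple. For $\mathcal R=0$, the implicit function theorem applied to (15) gives a unique cycle near this orbit, and the cycle is hyperbolic.

We turn to the remainder $z$. For the existence proof we temporarily replace $\mathcal L$ in (10) by $\mathcal L_\nu=\mathcal L-\nu\epsilon\partial_y^4$. The next two estimates are uniform in $\nu,\alpha\in[0,1]$.

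The first controls derivatives, by a classical device for viscous gases [11]. Suppose that $Z_t=m\epsilon^3\mathcal L_\nu Z-(A\,\partial Z_1,0)+I$, with $A$ and $\partial A$ uniformly small. Then $\Xi=m\partial Z_1+Z_2$ obeys

$$
\Xi_t+\partial[(1+A)\Xi]+\frac{c^2}m\Xi+m\nu\partial^4\Xi=m\partial I_1+I_2+O(|Z|+|\partial Z_2|).
$$

Add to its $L^2$ estimate a small multiple of the $H^1$ estimate for the parabolic equation of $Z_2$, and interpolate $\partial Z_2$. This gives a functional $\mathcal E\asymp\|\partial Z_1\|_0^2+\|Z_2\|_1^2$ with

$$
\frac{d\mathcal E}{dt}+b\big(\|\partial Z_1\|_0^2+\|Z_2\|_2^2\big)\lesssim\|Z\|_0^2+\|\partial I_1\|_0^2+\|I_2\|_0^2 . \tag{17}
$$

We apply (17) to $Z=\partial^jz$ for $j<n\le8$ and sum, putting the transport of $z_1$ into $A$. All other terms with variable coefficients carry a factor $\epsilon^2$ and contain no more derivatives than the left side. In each product at most one factor has more than five derivatives. These terms are thus absorbed if the coefficients have five bounded derivatives. Interpolation then bounds $\|z\|_n$ by $\|z\|_0$ and $\epsilon^2$ times the prescribed sources, with a memory that fades as $e^{-bt}$.

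The second estimate concerns the symbol of $\mathcal L_\nu$. In the weighted norm, $\partial_y$ becomes $\sigma=\alpha+iK$. For $\nu=0$ the eigenvalues solve

$$
m\epsilon^3\lambda^2+(1+2\epsilon\sigma-m\epsilon^2\sigma^2)\lambda=\sigma^3-4\sigma+\epsilon(d-8)\sigma^2 .
$$

For $|\epsilon K|\le\kappa$, with $\kappa$ small and fixed, there is one slow eigenvalue:

$$
\begin{aligned}
\lambda&=\sigma^3-4\sigma+\epsilon[d\sigma^2-(2+\nu)\sigma^4]+O(\epsilon^3|\sigma|^2+\epsilon^2|\sigma|^3+\epsilon^2|\sigma|^5),\\
\operatorname{Re}\lambda&\le-b(\alpha+\alpha K^2+\epsilon K^2+\epsilon K^4).
\end{aligned}\tag{18}
$$

Its right eigenvector, with first component 1, is $\mathbf e=(1,-1)+O(\epsilon^2+|\epsilon\sigma|^2)$. Multiply the dual left eigenvector by a smooth cutoff that equals 1 for $|\epsilon K|\le\kappa/2$ and 0 beyond $\kappa$. The result $\ell$ satisfies

$$
\ell z=z_1+O(\epsilon\sigma)z,\qquad \ell\,\mathcal DG=\sigma(G_1-G_2)+O(\epsilon\sigma^2)G. \tag{19}
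$$

All other modes decay uniformly as $e^{-bt}$, and we call them fast. For large $q=\epsilon K$ this follows from (17) applied to one Fourier mode. For bounded $q$ it suffices to treat $\epsilon=\nu=0$, where the growth rates in $t$ solve $\lambda^2+(1+2iq+mq^2)\lambda+imq^3=0$. Both roots are stable for small $q\neq0$. An imaginary root would have to be $0$ or $-2iq$, and either choice forces $q=0$.

Next we include the hump, with $\alpha=1/2$. Assume $|k-1|+|a_T|\lesssim\sqrt\epsilon$, and let

$$
z_T=\mathcal L_\nu z+\mathcal D[N'(U_a)z+G]+(S,0)-p\cdot\partial_aU_a \tag{20}
$$

for some $G$, $S$ and $p$. Write $[z]_n=\sup_{0\le T'\le T}e^{-b(T-T')}\|z(T')\|_n$, and similarly $[p]$ for finite-dimensional quantities. Here $b$ is chosen below the decay rates that occur next. We claim that

$$
[z]_0\lesssim[G]_1+[S]_0+[\langle\Omega'z,\eta\rangle]+o(1)\big([z]_3+[p]\big)+e^{-bT}\|z(0)\|_0 . \tag{21}
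$$

To prove this, split $N'(U_a)z=G^0+\partial G^1+G^2$, where

$$
G^0=\frac3\beta u_a\big(z_1-z_2,\;2(1-\beta)z_1\big),\qquad \|G^1\|_2\lesssim\|z\|_3,\qquad\|G^2\|_1\lesssim\epsilon\|z\|_3 ,
$$

and use Duhamel's formula for $\mathcal L_\nu$. The fast response to a source $\mathcal DG$ is $O(\epsilon^2[G]_1)$. By (18) and (19), the slow response has a kernel of norm $\lesssim(1+T^{-1/2})e^{-bT}$. For $\mathcal D\partial G^1$ the bound is $\epsilon^{1/2}(1+T^{-3/4})e^{-bT}$.

For each $T>0$ the slow kernels converge, uniformly in $K$, to those of $\partial_y^3-4\partial_y$. By dominated convergence they also converge in $L^1$ in time. Let $Z$ now be the scalar solution of

$$
Z_T=Z_{yyy}-4Z_y+\partial_y(G_1^0-G_2^0)-p\cdot\partial_au_a,\qquad Z(0)=0 .
$$

Then $[z-(Z,-Z)]_0$ is bounded by the right side of (21). Up to this difference, $G^0_1-G^0_2=6u_aZ$.

We now use the theorem of Pego and Weinstein [10], reflected in $y$. It states that $\|e^{\mathcal A_1T}Z\|_0\lesssim e^{-bT}\|Z\|_0$ whenever $\langle Z,\eta_i\rangle=0$ at $k=1$. Comparison with $\partial_y^3$ for $T\le1$ shows that a source $\partial_yG$ costs only a factor $1+T^{-1/2}$.

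In the frame $y+Y(T)$, the operator acting on $Z$ is $\mathcal A_1+\partial_yO(\sqrt\epsilon)$, so the correction can be absorbed. Projection onto the stable subspace reduces $p\cdot\partial_au_a$ to $O(\sqrt\epsilon|p|)$. The two remaining components of $Z$ equal $\langle\Omega'z,\eta_i\rangle$, up to $O(\sqrt\epsilon\|z\|_0)$ and the difference already bounded. This proves (21).

The ramp fits into (20), since $\epsilon F\psi=S+\partial_yG_1$ with $S$ equal to $\epsilon F$ times a fixed smooth bump of unit mass. Both $S$ and $G_1$, with their $x$ derivatives, are localized and $O(\epsilon)$.

Estimate (21) gives no uniform bound far downstream, where the waves emitted by the hump might steepen. To control them we introduce a weak weight $0<\alpha\ll1$ and set $\|z\|_\infty=\sup_{y,T}e^{-\alpha y}|z|$. The symbol $\|\cdot\|_n$ keeps the weight $1/2$. We modify (10) by using $\mathcal L_\nu$ and replacing $M$ by $\chi^{-1}M(a,\chi z)$, where $\chi=\operatorname{sech}2\alpha y$. We also multiply this term, $R$ and the ramp by $\vartheta\in[0,1]$.

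Consider a solution of the modified equation with period $T_0\asymp\epsilon^{-1/2}$ that lies in $H^6$ with the weak weight. Suppose that $|k-1|+|a_T|\lesssim\sqrt\epsilon$, that (11) holds, that $p=O(\epsilon)$, and that

$$
\|z\|_8\le\epsilon^{3/4},\qquad\sum_{j\le5}\|\partial^jz\|_\infty\le\delta\equiv\epsilon^{1/5}. \tag{22}
$$

We show that these bounds improve, uniformly in $\alpha,\nu,\vartheta$, to

$$
\|z\|_8\lesssim\epsilon,\qquad\sum_{j\le5}\|\partial^jz\|_\infty\lesssim\epsilon^{1/4}|\ln\epsilon|^{1/2}. \tag{23}
$$

The first bound follows from (17) and (21), because the nonlinear term has $\|\cdot\|_1\lesssim\delta\|z\|_3$. For the weight $1/2$, (18) gives $\operatorname{Re}\lambda\le-b|\sigma|^2$. The energy estimate for $\ell z$ and the fast response bound therefore also give

$$
\int_0^{T_0}\|z_y\|_0^2\,dT\lesssim\epsilon^2T_0 . \tag{24}
$$

For the second bound, write the equation as

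$$
z_T=\mathcal L_\nu z+\mathcal D(G+G^l)+(S^l,0),\qquad G=\vartheta\chi^{-1}N(\chi z).
$$

By the first bound, the local sources $G^l,S^l$ and the $x$ derivatives needed below are $O(\epsilon)$ in $L^2$, even after multiplication by $e^{|y|}$. Let $\|\cdot\|_w$ and $(\cdot,\cdot)_w$ refer to $L^2(e^{-2\alpha y}dy\,dT)$ over one period, and put

$$
\Gamma(z)^2=\|z_y\|_w^2+\|z_{yy}\|_w^2+\frac\alpha\epsilon\|z\|_w^2,\qquad \Gamma_1=\Gamma(z)+\epsilon\sqrt{T_0}.
$$

Sum (17) for $Z=\partial^jz$, $2\le j\le5$, with the weak weight. After absorption, the $T$ integral of the right side is $O(\epsilon^4\Gamma_1^2)$. Passing to the supremum in $t$ costs $\epsilon^{-3}$, and the Sobolev inequality in $x$ costs $\epsilon^{-1}$. Hence

$$
\sum_{j\le5}\|\partial^jz_y\|_w+\|\partial^5z\|_\infty\lesssim\Gamma_1,\qquad
\sum_{j\le2}\|\partial^jG_y\|_w\lesssim\delta\,\Gamma_1 . \tag{25}
$$

Let $\zeta=\ell z$. The part $z-\mathbf e\zeta$ is fast, so $\Gamma(z-\mathbf e\zeta)\lesssim\epsilon\delta\Gamma_1+\epsilon\sqrt{T_0}$. Pair the equation for $\zeta$ with $\zeta$ over one period. Equations (18), (19) and (25) give

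$$
\epsilon\Gamma(\zeta)^2\lesssim\big|(\partial_y(G_1-G_2),z_1)_w\big|+\big|(\partial_y(G^l_1-G^l_2)+S^l,z_1)_w\big|+\epsilon\delta\Gamma_1^2+\epsilon^2\sqrt{T_0}\,\Gamma_1 . \tag{26}
$$

The second term is $O(\epsilon^2T_0)$, by integration by parts and (24).

The first term is small because its main part is a total derivative. Put

$$
\Delta=z_2-V'(1)z_1-\gamma\epsilon^2\vartheta\chi^{-1}V_2(\chi z_1).
$$

The two equations of motion give

$$
|\Delta_t+\Delta|\lesssim\sum_{j=1}^4|\partial^jz|+\epsilon\alpha|z|+\epsilon^2\big(|G^l|+|\partial G^l|+|S^l|\big), \tag{27}
$$

so $\|\Delta\|_w\lesssim\epsilon\Gamma_1$. Eliminating $z_2$, we find $G_1-G_2=H(y,z_1)$ up to an error of norm $O(\epsilon\delta\Gamma_1)$. Here $|H|\lesssim\delta|z_1|$, and the derivative of $H$ in its explicit argument $y$ is $O(\alpha\delta|z_1|)$. Thus $H\,\partial_yz_1$ is a total derivative up to $O(\alpha\delta z_1^2)$.

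The first term of (26) is therefore $\lesssim\alpha\delta\|z\|_w^2+\epsilon\delta\Gamma_1^2\lesssim\epsilon\delta\Gamma_1^2$. We conclude that

$$
\Gamma_1^2\lesssim\epsilon T_0\lesssim\epsilon^{1/2}. \tag{28}
$$

To pass to the supremum, split $\zeta$ into its time average $\bar\zeta$ and the rest. Since $|\lambda|\lesssim|\sigma|+|\sigma|^3$, the equation for $\zeta$ gives $\|(1+K^2)^{-1/2}\zeta_T\|_w\lesssim\Gamma_1$. The Cauchy-Schwarz inequality for the Fourier expansion then yields

$$
\|\zeta-\bar\zeta\|_\infty^2\lesssim\frac{\Gamma_1^2}{T_0}\sum_{n\ne0}\int_{|K|\le\kappa/\epsilon}\frac{dK}{K^2+K^4+(n/T_0)^2/(1+K^2)}\lesssim\Gamma_1^2|\ln\epsilon| .
$$

In the last step, the sum over $n$ divided by $T_0$ is $\lesssim\min\{|K|^{-1},T_0(1+K^2)\}$.

The average satisfies $\lambda\bar\zeta=-\ell\,\mathcal D(\bar G+\bar G^l)-\ell_1\bar S^l$. The symbols $\ell\mathcal D/\lambda$ and $\sigma\ell_1/\lambda$ and their $K$ derivatives are $O((1+K^2)^{-1})$, so their kernels are bounded in $L^1\cap L^2$. Applying them to $\bar G+\bar G^l$ and to $\int_{-\infty}^y\bar S^l$ gives $\|\bar\zeta\|_\infty\lesssim\delta^2+\epsilon$.

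Finally, $\zeta-z_1$ is obtained from $\partial z$ by a multiplier bounded in $H^1(dq)$, whose kernel is integrable. With (27), this gives

$$
\|z\|_\infty\lesssim\|\zeta\|_\infty+\sum_{j=1}^4\|\partial^jz\|_\infty+\epsilon .
$$

Interpolating the middle derivatives between $z$ and $\partial^5z$, and using (25) and (28), we obtain (23).

We can now construct the RH state. We use the Leray-Schauder principle [12]: if a homotopy of compact maps has no fixed point on the boundary of a bounded open set, and has a single nondegenerate fixed point inside at one end, then it has a fixed point at the other end.

Fix $\nu,\alpha>0$, and couple the modified Eq. (10) to

$$
a_T=\omega+p+(1-\vartheta)\epsilon h .
$$

Define $p(a,z)$ by requiring $(d/dT+1)\langle\Omega'(U_a)z,\eta_i\rangle=0$. Periodic solutions then satisfy (11), and the computation leading to (12) and (13) applies for every $\vartheta$.

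The unknowns are the period $T_0$ and the continuous periodic functions $a$ and $z$, with time rescaled by $T_0$ and the phase fixed by $P(0)=0$. We take $z$ in $H^8$ with weight $1/2$ and in $H^6$ with the weak weight. Inverting $\partial_T-\mathcal L_\nu$ and integrating the equation for $a$ gives a fixed-point problem. It is compact, because the sources lose two derivatives and gain exponential localization, while the inverse gains three derivatives and Hölder continuity in time.

The open set is defined by the strict form of (22) and two further conditions. The weak $H^6$ norm lies below a large constant depending on $\alpha$ and $\epsilon$. The curve $(Y,P)$ and its period in $s$ lie within a small fixed distance of the orbit $E_*$.

No fixed point lies on the boundary. The bounds (22) improve to (23), and the weak norm is bounded by (28) and (17). Since $\mathcal R=O(\epsilon^2)$, periodicity and (15) force $E=E_*+O(\sqrt\epsilon)$.

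At $\vartheta=0$ the sources vanish and $p=O(\epsilon\|z\|_0)$, so (17) and (21) give $z=0$. The same holds for the linearized problem. What remains is the hyperbolic cycle of (12) with $\mathcal R=0$, which is a unique nondegenerate fixed point. A periodic solution therefore exists at $\vartheta=1$.

The bounds (23), (25) and (28) are uniform in $\nu$ and $\alpha$. As both tend to zero, a subsequence converges locally to a periodic solution of Eqs. (1), and this solution satisfies (6) and (7).

The solution decays exponentially upstream. Downstream, $\partial z$ and $\partial^2z$ are square integrable and uniformly continuous, so they tend to zero. Equations (1) then give $\rho-\bar\rho\to0$ and $v-V(\bar\rho)\to0$. The mean flux tends to $1+f$, and $Q$ is increasing for $|\rho-1|\lesssim\delta\epsilon^2$. Hence $\bar\rho$ converges, and the oscillation is localized.

The same construction with time-independent functions gives the SLC. The nondegenerate equilibrium $(Y_0,0)$ of (4) replaces the cycle, and we take $T_0=\epsilon^{-1/2}$ in the estimates. Dropping $U_a$, $R$, $p$ and (11) gives the free flow.

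It remains to prove stability. Write a solution of the linearized equations as $\tilde U=\tilde a\cdot\partial_aU_a+\tilde z$, subject to the linearization of (11). Then $\tilde z$ obeys (20) with $\nu=0$ and with $p$ replaced by its variation $\tilde p$. By (13) and (23),

$$
\|G\|_1+\|S\|_0+|\langle\Omega'\tilde z,\eta\rangle|+|\tilde p|\lesssim\epsilon|\tilde a|+\delta\|\tilde z\|_3 .
$$

Estimates (17) and (21) give $[\tilde z]_3\lesssim\epsilon[\tilde a]+\iota$, where $\iota=C_\epsilon e^{-bT}\|\tilde z(0)\|_3$ and $C_\epsilon$ may depend on $\epsilon$. For the free flow there is no $\tilde a$, and (I) follows.

Otherwise put $X=(\tilde Y,\tilde P)$. By (12) and (13), $X_T=JX+O(\epsilon^{3/2}[X]+\iota)$, with $J=O(\sqrt\epsilon)$ and $\operatorname{tr}J=\epsilon\operatorname{div}h$. Integrating backward from $T$ shows that $[X]\lesssim|X|+\iota$. Thus, at every time,

$$
X_T=JX+O(\epsilon^{3/2}|X|+\iota),\qquad\|\tilde z\|_3\lesssim\epsilon|X|+\iota . \tag{29}
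$$

For the SLC, $J$ is constant and has a uniformly well-conditioned eigenbasis. By (14), its complex eigenvalues have real part

$$
\frac{\epsilon F_0}{4}\big(\sqrt{1-g}-\Lambda\big)+o(\epsilon).
$$

This dominates the error in (29). All solutions decay for $F<F_H$, and those with $\tilde z(0)=0$ and $X(0)\neq0$ grow for $F>F_H$. This proves (II).

For the RH state, $U_T$ is a periodic solution of the linearized equations. Its vector $X_*$ therefore satisfies (29) with $\iota=0$. Normalize this solution so that $|X_*|\asymp1$, and set

$$
W=\det(X_*,X),\qquad\Phi=X\cdot X_*/|X_*|^2 .
$$

At a given time $T_1$, subtract $\Phi(T_1)$ times the periodic solution from $\tilde U$, and apply (29) to the difference. The subtraction leaves $W$ unchanged and makes $|X(T_1)|\asymp|W(T_1)|$. Since $\Phi$ grows at most as $e^{O(\sqrt\epsilon)T}$, for initial data of unit norm we find

$$
W_T=[\epsilon\operatorname{div}h+O(\epsilon^{3/2})]W+O(C_\epsilon e^{-bT/2}),\qquad|\Phi_T|\lesssim|W|+C_\epsilon e^{-bT/2}.
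$$

By (14), the period average of $\operatorname{div}h$ is $F/2$ times the negative quantity (16), up to $o(1)$. So $W$ decays exponentially, at a rate of order $\epsilon$, and $\Phi$ converges. By the second bound in (29), $\tilde U$ converges exponentially to a multiple of $U_T$. This completes the proof of (III).

Equations (12) give a simple picture of the oscillation. A tall hump moves upstream, out of reach of the ramp, and loses height. The weakened hump is carried back to the ramp, where the inflow rebuilds it. Its height is about $3(\rho_*-\rho_u)$. The thresholds scale as $(\rho_*-\rho_u)^{5/2}$ and the period as $(\rho_*-\rho_u)^{-7/4}$. The necessary ramp flux is only a fraction $O(\epsilon)$ of the unused capacity $Q(\rho_*)-Q(\rho_u)$.

The same equations explain the bistability. The SLC and a saddle are created together at $F_0$, at a finite distance from the free flow, which remains stable. Because $\mathcal C$ is monotone, the oscillation amplitude rises continuously from zero at $F_H$, and the reduced dynamics has no unstable cycle at leading order. In this limit the alternative left open in Ref. [5] is decided in favor of the supercritical case. The separating role that Ref. [3] proposed for an unstable cycle is played here by the saddle.

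We should also state what has not been shown. Stability is linear and holds in a weighted norm. The admissible size of $\epsilon$ is not quantified, and values of $F$ within $o(1)$ of the thresholds are not resolved. For the $V$, $\tau$ and $\mu$ of Ref. [3], our window is $4.15\lesssim d\lesssim4.94$, which for small $\epsilon$ places $c_0$ slightly below $V(\rho_*)\approx77$ km/h. The particular run reported there has $c_0=54$ km/h, $\epsilon\approx0.7$ and $d\approx3.9$, and is not covered.

In summary, the RH state is an exact, localized and linearly stable limit cycle of the hydrodynamic traffic equations on an open set of parameters, where it coexists with linearly stable free flow. Near the road capacity its onset is given by Eq. (3), its amplitude by $\mathcal C(E)=\Lambda$, and its period by Eq. (7).

---

[1] B. S. Kerner and H. Rehborn, Phys. Rev. E **53**, R4275 (1996); Phys. Rev. Lett. **79**, 4030 (1997).

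[2] B. S. Kerner and P. Konhäuser, Phys. Rev. E **48**, R2335 (1993); B. S. Kerner, P. Konhäuser, and M. Schilke, Phys. Rev. E **51**, 6243 (1995).

[3] H. Y. Lee, H.-W. Lee, and D. Kim, Phys. Rev. Lett. **81**, 1130 (1998).

[4] D. Helbing and M. Treiber, Science **282**, 2001 (1998); D. Helbing, A. Hennecke, and M. Treiber, Phys. Rev. Lett. **82**, 4360 (1999); D. Helbing, Rev. Mod. Phys. **73**, 1067 (2001).

[5] H. Y. Lee, H.-W. Lee, and D. Kim, Phys. Rev. E **59**, 5101 (1999).

[6] D. A. Kurtze and D. C. Hong, Phys. Rev. E **52**, 218 (1995).

[7] B. Barker, M. A. Johnson, L. M. Rodrigues, and K. Zumbrun, arXiv:1007.5262; B. Barker, M. A. Johnson, P. Noble, L. M. Rodrigues, and K. Zumbrun, arXiv:1503.01154; K. Ikeda and T. Miyaji, arXiv:2605.15629.

[8] V. I. Karpman and E. M. Maslov, Sov. Phys. JETP **46**, 281 (1977); **48**, 252 (1978); D. J. Kaup and A. C. Newell, Proc. R. Soc. London A **361**, 413 (1978). The functions $\eta_i$ in Eq. (11) are those of this theory.

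[9] R. Grimshaw, E. Pelinovsky, and X. Tian, Physica D **77**, 405 (1994); A. Ermakov and Y. Stepanyants, Chaos **29**, 013117 (2019). These works treat the forced KdV equation by asymptotic and numerical methods.

[10] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994), Theorem 4.2 together with the absence of nonzero eigenvalues proved there for KdV. The soliton speed here is 4, and the weight $1/2$ lies in the allowed range $(0,\sqrt{4/3})$. For an earlier transfer of KdV stability to a parent model, see T. Mizumachi, R. L. Pego, and J. R. Quintero, arXiv:1202.0450.

[11] Ya. I. Kanel', Differ. Uravn. **4**, 721 (1968); A. Matsumura and T. Nishida, J. Math. Kyoto Univ. **20**, 67 (1980).

[12] K. Deimling, *Nonlinear Functional Analysis* (Springer, Berlin, 1985), Chap. 2.
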